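\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}

\begin{document}

\title{A short proof of asymptotic stability in the energy space\\
for dark solitons of the Gross-Pitaevskii equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
B\'ethuel, Gravejat and Smets proved that the dark solitons of the one-dimensional Gross-Pitaevskii equation are asymptotically stable in the energy space. We give a short proof of their theorem. From one eigenfunction of the Lax operator we build a bounded functional whose time derivative is exactly a sum of squares. This replaces orbital stability, modulation theory, the analysis of the linearized equation and the Liouville theorem. No smallness is involved, and the same argument shows that, for any solution of finite energy, each eigenvalue in the spectral gap gives rise to a soliton at large time.
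\end{abstract}

\section{Introduction}

This paper deals with the large time behaviour of solutions $\Psi : \R \times \R \to \C$ to the Gross-Pitaevskii equation
\begin{equation}
\label{GP}
\tag{GP}
i \Psi_t + \Psi_{xx} + \Psi \big( 1 - |\Psi|^2 \big) = 0,
\end{equation}
whose modulus tends to $1$ at spatial infinity. The equation models Bose-Einstein condensates and dark pulses in optics. It conserves the Ginzburg-Landau energy
$$\mathcal{E}(\Psi) := \frac{1}{2} \int_\R |\Psi_x|^2 + \frac{1}{4} \int_\R \big( 1 - |\Psi|^2 \big)^2,$$
and it is globally well-posed in the energy space
$$\cX(\R) := \big\{ \Psi \in H^1_\loc(\R) : \ \Psi' \in L^2(\R), \ 1 - |\Psi|^2 \in L^2(\R) \big\},$$
which we endow, as in \cite{BGS}, with the distance
$$d(\Psi_1, \Psi_2) := \| \Psi_1 - \Psi_2 \|_{L^\infty} + \| \Psi_1' - \Psi_2' \|_{L^2} + \big\| |\Psi_1| - |\Psi_2| \big\|_{L^2}.$$
For each speed $|c| < \sqrt{2}$ there is a travelling wave $U_c(x - c t)$, with profile
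$$U_c(x) := \sqrt{\frac{2 - c^2}{2}} \tanh \Big( \frac{\sqrt{2 - c^2}}{2} \, x \Big) + i \frac{c}{\sqrt{2}}.$$
One speaks of a dark soliton when $c \neq 0$, and of the black soliton when $c = 0$. Their orbital stability goes back to \cite{Lin, BGSS}. Our purpose is to give a simple proof of the main result of B\'ethuel, Gravejat and Smets in \cite{BGS}, namely

\begin{thm}[\cite{BGS}]
\label{thm:main}
For each $c \in (- \sqrt{2}, \sqrt{2}) \setminus \{ 0 \}$, there is a number $\delta_c > 0$ with the following property. Let $\Psi$ be the solution to \eqref{GP} with initial datum $\Psi^0 \in \cX(\R)$, and assume that $d(\Psi^0, U_c) \leq \delta_c$. Then one can find $c^* \in (- \sqrt{2}, \sqrt{2}) \setminus \{ 0 \}$ and $b, \theta \in \cC^1(\R, \R)$ such that, as $t \to + \infty$,
$$b'(t) \to c^*, \qquad \theta'(t) \to 0,$$
and
$$e^{- i \theta(t)} \Psi(\cdot + b(t), t) \to U_{c^*} \ \text{ in } L^\infty_\loc(\R), \qquad e^{- i \theta(t)} \Psi_x(\cdot + b(t), t) \rightharpoonup U_{c^*}' \ \text{ in } L^2(\R).$$
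\end{thm}

\begin{remarks}
$(i)$ The proof gives more. For any $|c| < \sqrt{2}$, including $c = 0$, the convergences hold as soon as $\Psi^0 \in \cX(\R)$ satisfies $\| \Psi^0 - U_c \|_{L^\infty} < 1 - |c|/\sqrt{2}$, however large its energy is. The limit speed, which may then vanish, satisfies $|c^* - c| \leq \sqrt{2} \, \| \Psi^0 - U_c \|_{L^\infty}$.

\noindent $(ii)$ We use the Lax pair of \eqref{GP}, though no scattering theory. In contrast with the method of \cite{BGS}, the proof is therefore tied to the cubic nonlinearity. Its only external ingredients are the Cauchy theory recalled in Subsection \ref{sub:lax} and textbook facts on self-adjoint operators.
\end{remarks}

The proof in \cite{BGS} follows the scheme devised by Martel and Merle \cite{MM} for the generalized Korteweg-de Vries equations. Orbital stability and modulation theory provide a limit profile. This profile is shown to be localized, then smooth, and finally equal to a soliton by a Liouville theorem. Gravejat and Smets \cite{GS} extended the scheme to the black soliton. Kowalczyk and Martel \cite{KM} simplified its last step by a factorization of the linearized operator. Recently, Holmer and Malik \cite{HM} dispensed with the limit profile. They couple two virial estimates for the modulated perturbation, one of which requires a regularization and a constrained coercivity theorem. They also obtain quantitative bounds and strong local convergence of the gradient, which we do not address. All these proofs linearize around a soliton and absorb the nonlinear errors by smallness. In another direction, the inverse scattering method of Zakharov and Shabat \cite{ZS} yields stability results for smooth and localized perturbations \cite{GZ, CJ}.

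Here we never linearize. We make an exact change of unknown, of Miura type, which sends the soliton to zero. The use of such transformations in stability problems is due to Merle and Vega \cite{MV}; see also Buckmaster and Koch \cite{BK}, who combine it with a monotonicity formula, and Mizumachi and Pelinovsky \cite{MP} for the focusing Schr\"odinger equation. Our new unknowns solve a Kaup-Boussinesq system \cite{Kaup}, whose link with the Zakharov-Shabat problem is classical \cite{JM, ECG}. The closest earlier work is \cite{KM}: the change of unknown can be viewed as a nonlinear counterpart of the factorization found there. Our functional is a localized momentum, as in \cite{BGS, KM}, but its cut-off is the primitive of a conserved density, as in the bilinear virial identities of Planchon and Vega \cite{PV}. To our knowledge, the resulting identity \eqref{eq:mono} and the large data statement in Theorem \ref{thm:lax} are new. For the Benjamin-Ono equation, Badreddine, Killip and Vi\c{s}an \cite{BKV} obtained results in the same spirit from an explicit formula for the flow.

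The rest of this introduction states the ingredients and derives Theorem \ref{thm:main} from them. They are proved in Sections \ref{sec:static} and \ref{sec:dynamic}.

\subsection{The Lax operator}
\label{sub:lax}

To remove square roots, we work with $u(x, t) := \Psi(\sqrt{2} x, 2 t)$, which solves
\begin{equation}
\label{eq:u}
i u_t + u_{xx} + 2 \eta u = 0, \qquad \eta := 1 - |u|^2.
\end{equation}
Up to a factor, the energy becomes $E(u) := \int_\R (|u_x|^2 + \eta^2)$. Given $\lambda \in (- 1, 1)$, we always write $\kappa := \sqrt{1 - \lambda^2}$. For $c = \sqrt{2} \lambda$, the rescaled soliton has speed $2 \lambda$ and profile
$$Q_\lambda(x) := U_c(\sqrt{2} x) = \kappa \tanh(\kappa x) + i \lambda.$$

We rely on the following standard facts \cite{Zhidkov, Gallo, Gerard}. A function $u \in \cX(\R)$ is bounded by a constant depending only on an upper bound for $E(u)$. For $u^0 \in \cX(\R)$, equation \eqref{eq:u} has a unique solution with datum $u^0$ such that $u - u^0 \in \cC^0(\R, H^1)$, and its energy is constant. If $u_n^0 - u^0 \to 0$ in $H^1$, then $u_n - u \to 0$ in $\cC^0([- T, T], H^1)$ for every $T > 0$. Finally, if $u^0_x \in H^k$ for all $k$, then $u$ is smooth and $u_x, \eta \in \cC^0(\R, H^k)$ for all $k$. We call such solutions \emph{regular}.

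We regard $L^2(\R, \C)$ as a real Hilbert space, with scalar product $\Re \int_\R \psi_1 \bar{\psi}_2$. For $u \in \cX(\R)$, we set
$$L_u \psi := - i \big( \psi_x + u \bar{\psi} \big), \qquad \psi \in H^1(\R, \C).$$
This is a real form of the Lax operator of \cite{ZS}, which was studied for potentials of finite energy by Koch and Liao \cite{KL}. The eigenvalue equation $L_u \psi = \lambda \psi$ reads
\begin{equation}
\label{eq:eigen}
\psi_x + u \bar{\psi} = i \lambda \psi,
\end{equation}
and we say that $\psi$ is normalized when $\| \psi \|_{L^2} = 1$. All the spectral information we need is contained in

\begin{lemma}
\label{lem:spec}
Let $u \in \cX(\R)$. The operator $L_u$ is self-adjoint, and its spectrum in $(- 1, 1)$ consists of simple isolated eigenvalues. Let $\lambda$ be one of them, and $\psi$ a normalized eigenfunction.

$(i)$ The function $\psi$ belongs to $H^2$, has no zero, and satisfies
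\begin{equation}
\label{eq:second}
\psi_{xx} = (\kappa^2 - \eta) \psi - u_x \bar{\psi}.
\end{equation}

$(ii)$ If $v \in \cX(\R)$ and $\| v - u \|_{L^\infty} < 1 - |\lambda|$, then $L_v$ has an eigenvalue at distance at most $\| v - u \|_{L^\infty}$ from $\lambda$.
\end{lemma}

\subsection{Asymptotic behaviour in the Lax framework}

We will deduce Theorem \ref{thm:main} from

\begin{thm}
\label{thm:lax}
Let $u$ be the solution to \eqref{eq:u} with datum $u^0 \in \cX(\R)$, and let $\lambda \in (- 1, 1)$ be an eigenvalue of $L_{u^0}$. There exist $a, \vartheta \in \cC^1(\R, \R)$ such that, as $t \to + \infty$, we have $a'(t) \to 2 \lambda$, $\vartheta'(t) \to 0$, and
$$e^{- i \vartheta(t)} u(\cdot + a(t), t) \to Q_\lambda \ \text{ in } L^\infty_\loc(\R), \qquad e^{- i \vartheta(t)} u_x(\cdot + a(t), t) \rightharpoonup Q_\lambda' \ \text{ in } L^2(\R).$$
\end{thm}

In the sequel, $K$ denotes positive constants which depend only on an upper bound for $E(u)$ and on a positive lower bound for $\kappa$.

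\subsubsection{A change of unknown}
\label{sub:change}

Let $u$, $\lambda$ and $\psi$ be as in Lemma \ref{lem:spec}. Since $\psi$ has no zero, we can define real functions $\rho$, $\varphi$, $p$, $s$ and $g$ by
$$\psi = \sqrt{\rho} \, e^{i \varphi/2}, \qquad z = p + i s := - \frac{\psi_x}{\psi}, \qquad g := p_x - \eta.$$
Then $\rho$ is a probability density, and these definitions together with \eqref{eq:eigen} give
\begin{equation}
\label{eq:miura}
\rho_x = - 2 p \rho, \qquad \varphi_x = - 2 s, \qquad u = e^{i \varphi} \big( p + i (\lambda + s) \big).
\end{equation}
In particular $\eta = \kappa^2 - p^2 - 2 \lambda s - s^2$, so that
\begin{equation}
\label{eq:px}
p_x = \kappa^2 - p^2 + g - 2 \lambda s - s^2.
\end{equation}
When $u = Q_\lambda$, equation \eqref{eq:eigen} is solved by $1/\cosh(\kappa x)$, so that $p = \kappa \tanh(\kappa x)$ and $s = g = 0$. Thus the pair $(s, g)$ measures the gap between $u$ and a soliton, without reference to any position or phase. It is controlled by the energy.

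\begin{lemma}
\label{lem:bounds}
We have
$$\| z \|_{L^\infty} + \| z_x \|_{L^2} + \| s \|_{L^2} + \| g \|_{L^2} \leq K.$$
\end{lemma}

\subsubsection{The monotonicity formula}

Let now $u$ and $\lambda$ be as in Theorem \ref{thm:lax}, and let $\psi^0$ be a corresponding normalized eigenfunction of $L_{u^0}$. The second half of the Lax pair is the equation
\begin{equation}
\label{eq:time}
i \big( \psi_t + 2 \lambda \psi_x \big) = u_x \bar{\psi} - \eta \psi.
\end{equation}
We use the notation above at each time, the phase $\varphi$ being chosen continuous on $\R^2$.

\begin{prop}
\label{prop:flow}
Assume that $u$ is regular. Equation \eqref{eq:time} has a smooth solution $\psi$ with datum $\psi^0$, which lies in $\cC^1(\R, H^k)$ for all $k$. For every $t \in \R$, the function $\psi(\cdot, t)$ is a normalized eigenfunction of $L_{u(\cdot, t)}$ for the eigenvalue $\lambda$. Moreover,
\begin{equation}
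\label{eq:rhophi}
\rho_t = 2 \big( (s - \lambda) \rho \big)_x, \qquad \varphi_t = - 2 (g + 2 s^2),
\end{equation}
and $(s, g)$ solves the Kaup-Boussinesq system
\begin{equation}
\label{KB}
\tag{KB}
s_t = \big( g + 2 s^2 \big)_x, \qquad g_t = \big( 4 s + 4 g s - s_{xx} \big)_x.
\end{equation}
\end{prop}

The momentum density of \eqref{KB} is a multiple of $g s$. We localize it to the right of the eigenfunction by setting
$$I(t) := - 2 \int_\R g s M \, dx, \qquad M(x, t) := \int_{- \infty}^x \rho(y, t) \, dy.$$
The heart of the proof is

\begin{prop}
\label{prop:mono}
Assume that $u$ is regular. Then
\begin{equation}
\label{eq:mono}
I'(t) = \int_\R \Big[ \big( g + 2 \lambda s + s^2 \big)^2 + 2 \kappa^2 s^2 + s^4 + \frac{1}{3} s_x^2 + \frac{2}{3} \big( 2 s_x - 3 p s \big)^2 \Big] \rho \, dx.
\end{equation}
As a result,
\begin{equation}
\label{eq:decay}
\int_\R \int_\R \big( s^2 + g^2 \big) \rho \, dx \, dt \leq K.
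\end{equation}
\end{prop}

Since $K$ involves no higher norm of $u$, an approximation argument yields

\begin{prop}
\label{prop:rough}
For an arbitrary $u^0 \in \cX(\R)$, there exists $\psi \in \cC^0(\R, H^1)$ such that $\psi(\cdot, t)$ is a normalized eigenfunction of $L_{u(\cdot, t)}$ for the eigenvalue $\lambda$, for every $t \in \R$, and such that the following holds. The functions $\rho$, $\varphi$ and $z$ are continuous on $\R^2$, and $g \in \cC^0(\R, L^2_\loc)$. They satisfy \eqref{eq:rhophi} and \eqref{KB} in the sense of distributions, as well as \eqref{eq:decay}.
\end{prop}

\subsubsection{Localization of the eigenfunction}

In order to exploit \eqref{eq:decay}, we must know that $\rho$ neither spreads nor splits. This holds because $\lambda$ stays at a fixed distance from the rest of the spectrum.

\begin{prop}
\label{prop:local}
Let $\psi$ be given by Proposition \ref{prop:rough}. The centre $a(t) := \int_\R x \rho(x, t) \, dx$ is well-defined and of class $\cC^1$, with
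\begin{equation}
\label{eq:speed}
a'(t) = 2 \lambda - 2 \int_\R s \rho \, dx.
\end{equation}
Moreover, there is a number $A > 0$ such that, for all $x, t \in \R$,
\begin{equation}
\label{eq:local}
\int_\R y^2 \rho(y + a(t), t) \, dy \leq A, \qquad \rho(x + a(t), t) \geq e^{- A (1 + |x|)}.
\end{equation}
\end{prop}

\subsubsection{Proof of Theorem \ref{thm:lax} completed}

We take $\psi$ and $a$ from Propositions \ref{prop:rough} and \ref{prop:local}, and write $\tilde{f}(x, t) := f(x + a(t), t)$ for any function $f$. By conservation of the energy, the bounds of Lemma \ref{lem:bounds} are uniform in time. In particular, $a'$ is bounded. All limits below are taken as $t \to + \infty$.

\begin{step}
\label{S1}
We have $\tilde{g} \rightharpoonup 0$ in $L^2$, $\tilde{s} \to 0$ in $L^\infty_\loc$, and $a' \to 2 \lambda$.
\end{step}

Let $\chi \in \cC_c^\infty(\R)$. By \eqref{eq:decay} and the lower bound in \eqref{eq:local}, the functions $t \mapsto \int_\R \tilde{s} \chi$ and $t \mapsto \int_\R \tilde{g} \chi$ are square integrable. By \eqref{KB}, their derivatives are
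$$- \int_\R \big( \tilde{g} + 2 \tilde{s}^2 + a' \tilde{s} \big) \chi' \qquad \text{and} \qquad - \int_\R \big( 4 \tilde{s} + 4 \tilde{g} \tilde{s} + a' \tilde{g} \big) \chi' + \int_\R \tilde{s} \chi''',$$
which are bounded. Hence both functions tend to $0$. Since $\tilde{g}$ is bounded in $L^2$ and $\tilde{s}$ in $H^1$, the first two claims follow. The third one is then a consequence of \eqref{eq:speed}, because
$$\Big| \int_\R \tilde{s} \tilde{\rho} \Big| \leq \sup_{|x| \leq R} |\tilde{s}| + \frac{K A}{R^2} \quad \text{for all } R > 0.$$

\begin{step}
\label{S2}
We have $\tilde{p} \to \kappa \tanh(\kappa \, \cdot)$ in $L^\infty_\loc$.
\end{step}

The functions $\tilde{p}(\cdot, t)$ are uniformly bounded and equicontinuous by Lemma \ref{lem:bounds}. So are the functions $\tilde{\rho}(\cdot, t)$, since $|\rho_x| \leq 2 K \rho$ and $\rho \leq \int_\R |\rho_x| \leq 2 K$. By the Arzel\`a-Ascoli theorem, it suffices to identify any locally uniform limit $(p_*, \rho_*)$ of $(\tilde{p}, \tilde{\rho})(\cdot, t_n)$, where $t_n \to + \infty$. Step \ref{S1} allows us to pass to the limit in \eqref{eq:px}. Using also \eqref{eq:miura} and the moment bound in \eqref{eq:local}, we obtain
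$$p_*' = \kappa^2 - p_*^2, \qquad \rho_*' = - 2 p_* \rho_*, \qquad \int_\R \rho_* = 1, \qquad \int_\R x \rho_* = 0.$$
The bounded solutions to the first equation are $\pm \kappa$ and $\kappa \tanh(\kappa (x - x_0))$. The constants are ruled out, as $\rho_*$ would be an exponential. Therefore $\rho_*$ is a multiple of $\cosh^{- 2}(\kappa (x - x_0))$, and the last condition forces $x_0 = 0$.

\begin{step}
Choice of the phase, and conclusion.
\end{step}

Fix a real function $\chi \in \cC_c^\infty(\R)$ with $\int_\R \chi = 1$, and set $\vartheta(t) := \int_\R \tilde{\varphi} \chi$. By \eqref{eq:miura} and \eqref{eq:rhophi}, this function is of class $\cC^1$, and Step \ref{S1} gives
$$\vartheta' = - 2 \int_\R \big( \tilde{g} + 2 \tilde{s}^2 + a' \tilde{s} \big) \chi \to 0.$$
Since $\tilde{\varphi}_x = - 2 \tilde{s}$, we also have $\tilde{\varphi} - \vartheta \to 0$ in $L^\infty_\loc$. In view of Steps \ref{S1} and \ref{S2},
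$$e^{- i \vartheta} \tilde{u} = e^{i (\tilde{\varphi} - \vartheta)} \big( \tilde{p} + i (\lambda + \tilde{s}) \big) \to Q_\lambda \quad \text{in } L^\infty_\loc.$$
The derivatives $e^{- i \vartheta} \tilde{u}_x$ are bounded in $L^2$, so they converge weakly to $Q_\lambda'$. \qed

\subsection{Return to the original variables: Proof of Theorem \ref{thm:main}}

Set $\lambda_0 := c/\sqrt{2}$ and $\delta_c := \frac{1}{2} \min \{ |\lambda_0|, 1 - |\lambda_0| \}$. The function $u^0 := \Psi^0(\sqrt{2} \, \cdot)$ satisfies $\| u^0 - Q_{\lambda_0} \|_{L^\infty} \leq \delta_c$, and we saw in Subsection \ref{sub:change} that $\lambda_0$ is an eigenvalue of $L_{Q_{\lambda_0}}$. By Lemma \ref{lem:spec} $(ii)$, the operator $L_{u^0}$ has an eigenvalue $\lambda$ with $|\lambda - \lambda_0| \leq \delta_c$, so that $0 < |\lambda| < 1$. It remains to apply Theorem \ref{thm:lax} and to set
$$c^* := \sqrt{2} \lambda, \qquad b(t) := \sqrt{2} \, a(t/2), \qquad \theta(t) := \vartheta(t/2).$$
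The same lines prove Remark $(i)$. \qed

\numberwithin{equation}{section}
\section{Proofs of the properties at fixed time}
\label{sec:static}

\subsection{Proof of Lemma \ref{lem:spec}}

The operator $- i \partial_x$ is self-adjoint with domain $H^1$, and $\psi \mapsto - i u \bar{\psi}$ is bounded and symmetric. Hence $L_u$ is self-adjoint. Multiplication by $u$ preserves $H^1$, so $L_u^2$ has domain $H^2$, and
\begin{equation}
\label{eq:square}
L_u^2 \psi = - \psi_{xx} + \psi - \eta \psi - u_x \bar{\psi}.
\end{equation}
As $\eta$ and $u_x$ belong to $L^2$, the last two terms are a relatively compact perturbation of $1 - \partial_x^2$. By the Weyl theorem, the essential spectrum of $L_u^2$ is $[1, + \infty)$. The spectrum of $L_u$ in $(- 1, 1)$ thus consists of isolated eigenvalues.

Equation \eqref{eq:eigen} is an $\R$-linear differential equation with continuous coefficients, so a solution which vanishes at one point vanishes everywhere. Together with \eqref{eq:square}, this proves $(i)$. If $\psi_1$ and $\psi_2$ are two eigenfunctions for $\lambda$, then
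$$\partial_x \Im \big( \bar{\psi}_1 \psi_2 \big) = - \Im \big( \bar{u} \psi_1 \psi_2 + u \bar{\psi}_1 \bar{\psi}_2 \big) = 0.$$
Being integrable, $\Im (\bar{\psi}_1 \psi_2)$ is zero. Hence $\psi_2(0)$ is a real multiple of $\psi_1(0)$, and $\psi_2$ is the same multiple of $\psi_1$. This proves that $\lambda$ is simple.

Finally, $\| (L_v - \lambda) \psi \|_{L^2} = \| (v - u) \bar{\psi} \|_{L^2} \leq \| v - u \|_{L^\infty}$. By self-adjointness, the spectrum of $L_v$ contains a point within this distance of $\lambda$. Under the assumption in $(ii)$, this point lies in $(- 1, 1)$, so it is an eigenvalue. \qed

\subsection{Proof of Lemma \ref{lem:bounds}}

By \eqref{eq:miura}, we have $|z| \leq |u| + 1 \leq K$. Dividing \eqref{eq:second} by $\psi$ leads to the Riccati equation
\begin{equation}
\label{eq:riccati}
z_x + (\kappa^2 - z^2) = \eta + e^{- i \varphi} u_x =: h,
\end{equation}
where $\| h \|_{L^2}^2 \leq 2 E(u)$. Set $N := \kappa^2 + |z|^2$. Since $2 p = z + \bar{z}$, we compute
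$$N^2 \Big( \frac{p}{N} \Big)_x = N \Re z_x - 2 p \Re (\bar{z} z_x) = \Re \big( z_x (\kappa^2 - \bar{z}^2) \big).$$
Taking the squared modulus in \eqref{eq:riccati}, we get
$$\frac{|z_x|^2 + |\kappa^2 - z^2|^2}{N^2} = \frac{|h|^2}{N^2} - 2 \Big( \frac{p}{N} \Big)_x.$$
Here $\kappa^2 \leq N \leq K$ and $|p|/N \leq 1/(2 \kappa)$. Integrating on $[- R, R]$ and letting $R \to + \infty$ gives
$$\| z_x \|_{L^2} + \| \kappa^2 - z^2 \|_{L^2} \leq K.$$
The remaining bounds follow from $|\kappa^2 - z^2|^2 = (\kappa^2 - |z|^2)^2 + 4 \kappa^2 s^2$ and $g = p_x - \eta$. \qed

\section{Proofs of the dynamical properties}
\label{sec:dynamic}

\subsection{Proof of Proposition \ref{prop:flow}}

By \eqref{eq:eigen} and induction, $\psi^0$ belongs to $H^k$ for all $k \geq 1$. In the frame moving at speed $2 \lambda$, equation \eqref{eq:time} is an $\R$-linear ordinary differential equation in $H^k$, with coefficients continuous in time. It has a unique global solution, which is not the zero function at any time. This solution is smooth, and lies in $\cC^1(\R, H^k)$ for all $k$.

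Set $D := \partial_t + 2 \lambda \partial_x$ and $\xi := \psi_x - i \lambda \psi + u \bar{\psi}$. From \eqref{eq:u} and \eqref{eq:time}, we obtain
\begin{align*}
i D \psi_x & = u_{xx} \bar{\psi} + u_x \bar{\psi}_x + (\bar{u} u_x + u \bar{u}_x) \psi - \eta \psi_x,\\
i D (- i \lambda \psi) & = - i \lambda u_x \bar{\psi} + i \lambda \eta \psi,\\
i D (u \bar{\psi}) & = (2 i \lambda u_x - u_{xx} - 2 \eta u) \bar{\psi} - u \bar{u}_x \psi + \eta u \bar{\psi}.
\end{align*}
The sum of these lines is $i D \xi = u_x \bar{\xi} - \eta \xi$. Thus $\xi$ solves \eqref{eq:time} with zero datum, so $\xi \equiv 0$, and $\psi(\cdot, t)$ is an eigenfunction for every $t$. In particular, $\psi$ has no zero, and \eqref{eq:miura} holds at all times.

Differentiating the expression of $u$ in \eqref{eq:miura}, we find
\begin{align}
\label{eq:ux}
e^{- i \varphi} u_x & = p_x + 2 s (\lambda + s) + i (s_x - 2 p s),\\
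\label{eq:current}
\Im (\bar{u} u_x) & = p s_x - (\lambda + s) p_x - 2 s (1 - \eta).
\end{align}
We divide \eqref{eq:time} by $i \psi$ and use \eqref{eq:ux}:
$$\frac{\psi_t}{\psi} = 2 \lambda z - i \big( e^{- i \varphi} u_x - \eta \big) = s_x - 2 (s - \lambda) p - i (g + 2 s^2).$$
The real and imaginary parts of this identity are the two equations in \eqref{eq:rhophi}. The first one shows that $\psi$ remains normalized, since $s$ is bounded. As $z_t = - (\psi_t/\psi)_x$, we also obtain the equation for $s$ in \eqref{KB}, together with
$$p_t = 2 p s_x + 2 (s - \lambda) p_x - s_{xx}.$$
Finally, \eqref{eq:u} implies that $\eta_t = 2 \partial_x \Im (\bar{u} u_x)$. Hence, by \eqref{eq:current},
$$g_t = \big( p_t - 2 \Im (\bar{u} u_x) \big)_x = \big( 4 s + 4 s (p_x - \eta) - s_{xx} \big)_x,$$
which is the equation for $g$. \qed

\subsection{Proof of Proposition \ref{prop:mono}}

Starting from Lemma \ref{lem:bounds} and differentiating \eqref{eq:riccati} repeatedly, we see that $s$ and $g$ are bounded in every $H^k$ on bounded time intervals. By \eqref{KB}, so are their time derivatives of any order. Moreover, $p$, $M$, $M_x = \rho$ and, by \eqref{eq:rhophi}, $M_t = 2 (s - \lambda) \rho$ are bounded. This justifies the computations below.

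The local conservation of momentum for \eqref{KB} reads
$$2 (g s)_t = \big( g^2 + 4 s^2 + 8 g s^2 + 3 s_x^2 - 2 (s s_x)_x \big)_x.$$
We multiply by $- M$, integrate by parts using $\rho_x = - 2 p \rho$, and add the term $- 2 \int_\R g s M_t$. This gives
\begin{equation}
\label{eq:virial}
I' = \int_\R \big[ g^2 + 4 \lambda g s + 4 g s^2 + 4 s^2 + 3 s_x^2 - 4 p s s_x \big] \rho.
\end{equation}
On the other hand, it follows from \eqref{eq:px} that
\begin{equation}
\label{eq:null}
0 = \int_\R (p s^2 \rho)_x = \int_\R \big[ \big( \kappa^2 - 3 p^2 + g - 2 \lambda s - s^2 \big) s^2 + 2 p s s_x \big] \rho.
\end{equation}
Subtracting twice \eqref{eq:null} from \eqref{eq:virial}, and recalling that $\kappa^2 + \lambda^2 = 1$, we are led to
$$I' = \int_\R \big[ g^2 + 4 \lambda g s + 2 g s^2 + (4 \lambda^2 + 2 \kappa^2) s^2 + 4 \lambda s^3 + 2 s^4 \big] \rho + \int_\R \big[ 3 s_x^2 - 8 p s s_x + 6 p^2 s^2 \big] \rho.$$
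The first bracket equals $(g + 2 \lambda s + s^2)^2 + 2 \kappa^2 s^2 + s^4$, and the second one equals $\frac{1}{3} s_x^2 + \frac{2}{3} (2 s_x - 3 p s)^2$. This is \eqref{eq:mono}.

Since $|s| \leq K$, identity \eqref{eq:mono} implies that $\int_\R (s^2 + g^2) \rho \leq K I'$. Since $0 \leq M \leq 1$, Lemma \ref{lem:bounds} gives $|I| \leq 2 \| g \|_{L^2} \| s \|_{L^2} \leq K$ at all times. Estimate \eqref{eq:decay} follows by integration in time. \qed

\subsection{Proof of Proposition \ref{prop:rough}}

Let $u_n^0$ be the convolutions of $u^0$ with a sequence of standard mollifiers. Since $u^0_x \in L^2$, we have $u_n^0 - u^0 \to 0$ in $H^1$, hence in $L^\infty$, and $E(u_n^0) \to E(u^0)$. The corresponding solutions $u_n$ are regular, and $u_n - u \to 0$ in $\cC^0([- T, T], H^1)$ for every $T > 0$.

For large $n$, Lemma \ref{lem:spec} provides eigenvalues $\lambda_n \to \lambda$ of $L_{u_n^0}$, with normalized eigenfunctions $\psi_n^0$. Then $(L_{u^0} - \lambda) \psi_n^0 \to 0$ in $L^2$. As $\lambda$ is simple and isolated, we can choose the signs so that $\psi_n^0 \to \psi^0$ in $L^2$.

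Let $\psi_n$ be given by Proposition \ref{prop:flow}. In view of \eqref{eq:second} and \eqref{eq:time}, it solves the linear Schr\"odinger equation
$$i \partial_t \psi_n + 2 i \lambda_n \partial_x \psi_n + \partial_x^2 \psi_n + V_n \psi_n = 0, \qquad V_n := 2 \eta_n - \kappa_n^2.$$
Since $V_n$ is real, the $L^2$ estimate for this equation yields, for $|t| \leq T$,
$$\| (\psi_n - \psi_m)(t) \|_{L^2} \leq \| \psi_n^0 - \psi_m^0 \|_{L^2} + T \sup_{[- T, T]} \Big( 2 |\lambda_n - \lambda_m| \, \| \partial_x \psi_m \|_{L^2} + \| V_n - V_m \|_{L^\infty} \Big).$$
By \eqref{eq:eigen}, we have $\| \partial_x \psi_m \|_{L^2} \leq K$. Hence $\psi_n$ converges in $\cC^0([- T, T], L^2)$ and, by \eqref{eq:eigen} again, in $\cC^0([- T, T], H^1)$, for every $T$. At each time, the limit $\psi$ is a normalized eigenfunction of $L_{u(\cdot, t)}$ for $\lambda$.

In particular, $\psi$ is continuous and has no zero on $\R^2$. Therefore $\rho_n$, suitable determinations of $\varphi_n$, and $z_n = e^{- i \varphi_n} u_n - i \lambda_n$ converge locally uniformly on $\R^2$ to $\rho$, $\varphi$ and $z$. By \eqref{eq:riccati}, $\partial_x z_n \to z_x$, and hence $g_n \to g$, in $\cC^0([- T, T], L^2_\loc)$. We can thus pass to the limit in \eqref{eq:rhophi}, in \eqref{KB}, and in \eqref{eq:decay} restricted to an arbitrary compact subset of $\R^2$, the constant $K$ being independent of $n$. \qed

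\subsection{Proof of Proposition \ref{prop:local}}

Choose $\gamma > 0$ such that $(\lambda - \gamma, \lambda + \gamma)$ lies in $(- 1, 1)$ and contains no eigenvalue of $L_{u^0}$ other than $\lambda$. Fix $t \in \R$. Proposition \ref{prop:rough}, applied with $t$ as the initial time, shows that every eigenvalue of $L_{u(\cdot, t)}$ in $(- 1, 1)$ is an eigenvalue of $L_{u^0}$. By Lemma \ref{lem:spec} and the spectral theorem, we deduce that
$$\gamma \operatorname{dist}_{L^2} \big( f, \R \psi(\cdot, t) \big) \leq \big\| (L_{u(\cdot, t)} - \lambda) f \big\|_{L^2} \quad \text{for all } f \in H^1.$$
We take $f = \phi \, \psi(\cdot, t)$, where $\phi(x) := \max \{ - R, \min \{ x, R \} \}$. Then $(L_{u(\cdot, t)} - \lambda) f = - i \phi' \psi(\cdot, t)$ has norm at most $1$, so that
$$\frac{1}{2} \int_\R \int_\R \big( \phi(x) - \phi(y) \big)^2 \rho(x, t) \rho(y, t) \, dx \, dy = \int_\R \phi^2 \rho - \Big( \int_\R \phi \rho \Big)^2 \leq \frac{1}{\gamma^2}.$$
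Letting $R \to + \infty$, we infer from the Fatou lemma that $\rho(\cdot, t)$ has a finite second moment, and a variance at most $\gamma^{- 2}$. This defines $a(t)$, and proves the first bound in \eqref{eq:local}.

By the Chebyshev inequality, the interval $|x - a(t)| \leq 2/\gamma$ has mass at least $3/4$, so it contains a point where $\rho \geq 3 \gamma/16$. The second bound in \eqref{eq:local} follows, because $|(\ln \rho)_x| = 2 |p| \leq 2 K$.

Finally, we test the first equation in \eqref{eq:rhophi} against $x \chi(x/R)$, where $\chi \in \cC_c^\infty(\R)$ equals $1$ near $0$, and let $R \to + \infty$. Since $s$ is bounded, dominated convergence gives
$$a(t) - a(0) = 2 \int_0^t \int_\R (\lambda - s) \rho \, dx \, d\tau.$$
The integral $\int_\R s \rho = - \Im \int_\R \bar{\psi} \psi_x$ is continuous in time. Hence $a$ is of class $\cC^1$ and satisfies \eqref{eq:speed}. \qed

\end{document}
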